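\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of rigidity in a half ball]
{A short proof of rigidity for a partially overdetermined problem in a half ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Guo and Xia which characterizes
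free boundary spherical caps by a partially overdetermined problem in a half ball. The
proof exhibits a vector field which is tangent to the boundary and whose divergence is a
weighted square of the trace-free Hessian of the solution. It needs no Pohozaev identity,
no eigenvalue estimate and no computation of boundary integrals. As a by-product, we
remove the $W^{2,2}$ assumption from the theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Serrin's theorem \cite{Se} states that balls are the only smooth bounded domains in
$\rr^n$ carrying a solution of the overdetermined boundary value problem (BVP)
\[
\Delta u=1\ \text{ in }\Om,\qquad u=0\ \text{ and }\ \p_\nu u=c\ \text{ on }\p\Om .
\]
Serrin argued by moving planes. Weinberger \cite{We} found a second proof, which combines
the subharmonicity of $|\n u|^2-\frac2n u$, the so-called $P$-function, with a Pohozaev
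identity. Partially overdetermined versions, in which $\Om$ lies in a container and the
two conditions are imposed only away from its wall, were studied by Pacella-Tralli
\cite{PT} in convex cones and by Guo-Xia \cite{GX} in a half ball. This paper concerns the
second problem.

For $n\ge2$, denote by $\bb^n$ the open unit ball of $\rr^n$, by $\sph^{n-1}$ its boundary,
and put $\bb^n_+=\bb^n\cap\{x_n>0\}$. Throughout, $\Om\subset\bb^n_+$ is a connected open
set as in \cite{GX}: its boundary is a disjoint union $\Si\cup T\cup\Ga$, where
$\Si=\p\Om\cap\bb^n$ is a smooth hypersurface with outward unit normal $\nu$, the set
$T=\p\Om\setminus\bar\Si$ is a nonempty open part of $\sph^{n-1}$ with outward unit normal
$\bar N(x)=x$, and their common boundary $\Ga\subset\sph^{n-1}$ is a compact
$(n-2)$-dimensional submanifold. There is no condition on the angle between $\Si$ and $T$,
and $\bar\Si$ may touch $\{x_n=0\}$. For a constant $c\in\rr$, the problem reads
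\begin{equation}\label{overd}
\begin{cases}
\Delta u=1 & \text{in }\Om,\\
u=0,\quad \p_\nu u=c & \text{on }\Si,\\
\p_{\bar N}u=u & \text{on }T.
\end{cases}
\end{equation}
Let $W^{1,2}_0(\Om,\Si)$ consist of the functions in $W^{1,2}(\Om)$ that vanish on $\Si$.
A weak solution of \eqref{overd} is a function $u$ in this space with
\begin{equation}\label{weak}
\int_\Om\big(\ip{\n u}{\n v}+v\big)\,dx=\int_T uv\,dA
\qquad\text{for all }v\in W^{1,2}_0(\Om,\Si)
\end{equation}
and $\p_\nu u=c$ on $\Si$. By the classical local regularity theory for the Dirichlet and
Robin problems, \eqref{weak} implies that $u\in C^\infty(\bar\Om\setminus\Ga)$, so that
\eqref{overd} holds pointwise. Apart from this, we use nothing from elliptic theory.

Our aim is a simple proof of the main result of \cite{GX}.

\begin{theorem}[Guo-Xia {\cite[Theorem 1.1]{GX}}]\label{mainthm}
Suppose that \eqref{overd} has a weak solution $u\in W^{1,\infty}(\Om)\cap W^{2,2}(\Om)$.
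Then $c>0$, and there is $a\in\sph^{n-1}$ such that, with $p=a\sqrt{1+(nc)^2}$,
\[
\Om=\{x\in\bb^n_+:\ |x-p|<nc\},\qquad u(x)=\frac{1}{2n}\big(|x-p|^2-(nc)^2\big).
\]
In particular, $\Si$ is a spherical cap orthogonal to $\sph^{n-1}$.
\end{theorem}

The proof in \cite{GX} has three parts. The sign of $u$ is obtained from a study of mixed
eigenvalue problems. A weighted Pohozaev identity is derived from a conformal Killing
field of Wang-Xia \cite{WX}, with the help of an integration by parts along $T$. Finally,
Green's formula is applied to the $P$-function and $x_nu$, and further integrations by
parts show that the resulting integrals over $T$ cancel. Magnanini-Poggesi \cite{MP}
reorganized these computations into an integral identity, \eqref{MPid} below, which gives
both rigidity and stability. Jia-Lu-Xia-Zhang \cite{JLXZ1} extended this identity to an
inhomogeneous Robin condition. By means of an auxiliary quadratic function they avoid a
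separate Pohozaev lemma, but their derivation is again a chain of integrations by parts
whose remainders cancel at the end. Both papers refer to \cite{GX} for the sign of $u$.
For space forms, see \cite{GX2,Xie}.

We replace these computations by one pointwise identity. With $E_n=(0,\dots,0,1)$, set
\begin{equation}\label{defs}
h=u-\frac{1+|x|^2}{2n},\qquad
P=\frac{|\n u|^2-c^2}{2}-\frac un,\qquad
X_h=x_n\n h-hE_n .
\end{equation}
The product rule gives
\begin{equation}\label{key}
\dv\big(PX_h-u(\n^2h)X_h\big)=-x_nu\,|\n^2h|^2 .
\end{equation}
The field on the left vanishes on $\Si$ and is tangent to $T$, and $u\le0$. Hence
$\n^2h=0$, and the theorem follows. The inequality $u\le 0$ is obtained in the same way,
from a second field which is tangent to the boundary and has nonnegative divergence.

Since the same weighted Hessian controls both sides of \eqref{key}, a few more lines
dispose of one of the two regularity assumptions made in \cite{GX,MP,JLXZ1}.

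\begin{theorem}\label{lipthm}
The conclusion of Theorem \ref{mainthm} holds for every weak solution
$u\in W^{1,\infty}(\Om)$ of \eqref{overd}.
\end{theorem}

Several of our ingredients come from earlier work. The function $P$ is Weinberger's, and
the weight $x_n$ is that of \cite{WX,GX}. Up to normalization, $X_h$ appears in
\cite{MP,JLXZ1}, where its flux is the boundary term of the integral identity. That
$\bar N$ is an eigenvector of $\n^2u$ on $T$ is \cite[Proposition 2.4]{GX}, and this kind
of fact was combined with a tangent field to remove a boundary term in the half-space
problem \cite{JLXZ2}. Identity \eqref{key} pairs the divergence-free symmetric tensor
$PI-u\n^2h$ with a vector field, a device that goes back to Obata \cite{Ob} and Schoen
\cite{Sc}. For differential identities related to the classical Serrin problem, see
\cite{MMP}. What we add is the weighted identity \eqref{key}, whose flux vanishes at every
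point of $\Si\cup T$, together with the direct proof of the sign and Theorem \ref{lipthm}.

The paper is arranged as follows. Section 2 contains an elementary form of the divergence
theorem and the proof that $u\le0$. In Section 3 we verify \eqref{key} and prove Theorem
\ref{mainthm}. Section 4, which is not needed for Theorem \ref{mainthm}, contains the proof
of Theorem \ref{lipthm}.

\section{Mixed boundary value problem}

Call a vector field $F$ \emph{admissible} if it is locally Lipschitz on
$\bar\Om\setminus\Ga$ and its normal component vanishes on $\Si\cup T$. As in
\cite[Lemma 2.1]{PT}, the corner $\Ga$ can be neglected because it has codimension two.

\begin{prop}\label{divprop}
If $F\in L^2(\Om)$ is admissible and $\dv F\ge0$ a.e.\ in $\Om$, then $\dv F=0$ a.e.\ in
$\Om$.
\end{prop}

\begin{proof}
Let $d=\dist(\cdot,\Ga)$ and $\eta_\ep=\min\{1,(d/\ep-1)_+\}$ for small $\ep>0$. The set
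$U_\ep=\Om\cap\{d<2\ep\}$ has volume $O(\ep^2)$. We have $|\n\eta_\ep|\le1/\ep$, and
$\n\eta_\ep=0$ a.e.\ in $\Om\setminus U_\ep$. Thus
\begin{equation}\label{cutoff}
\|\n\eta_\ep\|_{L^2(\Om)}\le C
\end{equation}
with $C$ independent of $\ep$. Since $\eta_\ep$ vanishes near $\Ga$, the ordinary
divergence theorem applies to $\eta_\ep F$ and yields
\[
\int_\Om\eta_\ep\dv F\,dx=-\int_\Om\ip{F}{\n\eta_\ep}\,dx
\le C\|F\|_{L^2(U_\ep)}\longrightarrow0\qquad\text{as }\ep\to0 .
\]
As $\eta_\ep\to1$ in $\Om$, Fatou's lemma completes the proof.
\end{proof}

To a smooth function $f$ we associate the field $X_f=x_n\n f-fE_n$. For
$f=\frac12(1+|x|^2)$ this is the conformal Killing field of \cite{WX}. In general,
\begin{equation}\label{DX}
\p_iX_f^j=x_n\,\p_i\p_jf+(\delta_{in}\p_jf-\delta_{jn}\p_if),
\end{equation}
where the term in parentheses is antisymmetric in $i,j$. Taking the trace, and using
$\ip{E_n}{\bar N}=x_n$ on $T$, we obtain
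\begin{equation}\label{Xprop}
\dv X_f=x_n\Delta f\ \text{ in }\Om,\qquad
\ip{X_f}{\bar N}=x_n(\p_{\bar N}f-f)\ \text{ on }T.
\end{equation}

The next proof is a divergence form of the classical idea of dividing by a positive
solution, here $x_n$; cf.\ \cite[Chapter 2]{PW}.

\begin{prop}\label{sign}
If $u\in W^{1,2}_0(\Om,\Si)$ satisfies \eqref{weak}, then $u\le0$ in $\Om$, and $u<0$ on a
dense subset of $\Om$.
\end{prop}

\begin{proof}
Define $G=\frac{u}{x_n+u}X_u$ where $u>0$, and $G=0$ elsewhere. Then
\[
G=\alpha\n u-(u_+-\alpha)E_n,\qquad \alpha=\frac{x_nu_+}{x_n+u_+}.
\]
The function $st/(s+t)$, extended by $0$ at the origin, is Lipschitz on $\{s,t\ge0\}$, so
$G$ is locally Lipschitz on $\bar\Om\setminus\Ga$. It vanishes on $\Si$ and is tangent to
$T$ by \eqref{Xprop}, hence it is admissible. Also $|G|\le|X_u|\in L^2(\Om)$. In
$\Om\cap\{u>0\}$ we have $\n\frac{u}{x_n+u}=X_u/(x_n+u)^2$, and therefore
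\[
\dv G=\frac{|X_u|^2}{(x_n+u)^2}+\frac{x_nu}{x_n+u}>0 .
\]
In the rest of $\Om$ we have $G=0$, so $\dv G=0$ a.e.\ there. By Proposition
\ref{divprop}, the open set $\Om\cap\{u>0\}$ has measure zero and is thus empty. Finally,
$u$ cannot vanish on a nonempty open set, because $\Delta u=1$.
\end{proof}

\section{Partially overdetermined BVP}

Let $u$ be a weak solution of \eqref{overd}, and let $h$ and $P$ be given by \eqref{defs}.
Since $\n^2h=\n^2u-\frac1nI$, and since $h=u-\frac1n$ and
$\p_{\bar N}h=\p_{\bar N}u-\frac1n$ on $T$, we have
\begin{equation}\label{hprop}
\Delta h=0\ \text{ and }\ \n P=(\n^2h)\n u\ \text{ in }\Om,\qquad
\p_{\bar N}h=h\ \text{ on }T.
\end{equation}
By \eqref{Xprop}, the field $X_h$ is divergence free and tangent to $T$.

\begin{prop}\label{keyprop}
The field $F=PX_h-u(\n^2h)X_h$ is admissible, and
\[
\dv F=-x_nu\,|\n^2h|^2\quad\text{in }\Om .
\]
\end{prop}

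\begin{proof}
The field $F$ is smooth on $\bar\Om\setminus\Ga$. On $\Si$ we have $u=0$ and
$|\n u|^2=c^2$, so $P=0$ and $F=0$. The function $\ip{x}{\n h}-h$ vanishes on $T$, so its
gradient, which is $(\n^2h)x$, is normal to $T$. As $X_h$ is tangent to $T$, we get
\[
\ip{F}{\bar N}=P\ip{X_h}{x}-u\ip{X_h}{(\n^2h)x}=0\quad\text{on }T.
\]
Thus $F$ is admissible. Next, by \eqref{hprop} and $\dv X_h=0$,
\begin{align*}
\dv(PX_h)&=\ip{(\n^2h)\n u}{X_h},\\
\dv\big(u(\n^2h)X_h\big)&=\ip{(\n^2h)\n u}{X_h}+u\ip{\n\Delta h}{X_h}
 +u\sum_{i,j}\p_i\p_jh\;\p_iX_h^j .
\end{align*}
Here $\n\Delta h=0$. The last sum equals $x_n|\n^2h|^2$ by \eqref{DX}, since $\n^2h$ is
symmetric. Subtracting the two lines gives the identity.
\end{proof}

\noindent{\bf Proof of Theorem \ref{mainthm}.}
The quantities $u$, $P$, $X_h$ are bounded and $\n^2h\in L^2(\Om)$, so $F\in L^2(\Om)$. By
Propositions \ref{sign} and \ref{keyprop}, $F$ is admissible and $\dv F\ge0$. Proposition
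\ref{divprop} gives $x_nu|\n^2h|^2\equiv0$, and hence $\n^2h\equiv0$, since $x_nu<0$ on a
dense set.

As $\Om$ is connected, $h$ is affine. Its constant term is $h-\ip{x}{\n h}$, which vanishes
on $T$. So $h=-\frac1n\ip{p}{x}$ for some $p\in\rr^n$, that is,
\[
u=\frac1{2n}\big(|x-p|^2-(|p|^2-1)\big).
\]
Since $u$ takes negative values, $|p|^2-1=r^2$ with $r>0$. The set $\Om$ is open and
$u\le0$ in it, so $\Om$ is contained in the convex set $D=\{x\in\bb^n:|x-p|<r\}$. Moreover
$\p\Om\cap D=\Si\cap D$ is empty, because $u=0$ on $\Si$. Therefore $\Om=D$. On $\Si$ we
now find $c=\p_\nu u=r/n>0$, and the theorem follows with $a=p/|p|$.
\qed

\begin{remark}
If the condition $\p_\nu u=c$ is dropped, it is still true that \eqref{key} holds, that $F$
is tangent to $T$, and that $F=PX_h$ on $\Si$. For
$u\in W^{1,\infty}(\Om)\cap W^{2,2}(\Om)$, integrating \eqref{key} against $\eta_\ep$ and
letting $\ep\to0$ then recovers the identity of Magnanini-Poggesi
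\cite[Theorem 2.3]{MP}:
\begin{equation}\label{MPid}
\int_\Om x_n(-u)\Big|\n^2u-\frac1nI\Big|^2dx
=\frac12\int_\Si\big((\p_\nu u)^2-c^2\big)\ip{X_h}{\nu}\,dA .
\end{equation}
For the boundary condition $\p_{\bar N}u=u+\kappa$ treated in \cite{JLXZ1}, with $\kappa$
constant, one replaces $h$ by $h+\kappa$. Then \eqref{hprop} and Proposition \ref{keyprop}
hold unchanged.
\end{remark}

\section{Lipschitz solutions}

The assumption $u\in W^{2,2}(\Om)$ served only to ensure that $F\in L^2(\Om)$. We show by a
Caccioppoli-type argument that this is automatic.

\begin{prop}\label{L2}
If $u\in W^{1,\infty}(\Om)$ is a weak solution of \eqref{overd}, then $F\in L^2(\Om)$.
\end{prop}

\begin{proof}
Let $L=\sup_\Om|\n u|$. The vertical segment from a point $x\in\Om$ down to the hyperplane
$\{x_n=0\}$ stays in $\bb^n$, so it first meets $\p\Om$ at a point of $\Si$, where $u=0$.
Hence $|u|\le Lx_n$ in $\Om$. By Propositions \ref{sign} and \ref{keyprop},
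\[
u^2|\n^2h|^2\le Lx_n|u|\,|\n^2h|^2=L\dv F .
\]
Since $P$ and $X_h$ are bounded, it follows that
\begin{equation}\label{Fbound}
|F|^2\le C(1+\dv F).
\end{equation}
The integral $J_\ep=\int_\Om\eta_\ep^2\dv F\,dx$ is finite, because $\eta_\ep$ vanishes
near $\Ga$. The divergence theorem, \eqref{cutoff} and \eqref{Fbound} give
\[
J_\ep=-2\int_\Om\eta_\ep\ip{F}{\n\eta_\ep}\,dx
\le2\|\eta_\ep F\|_{L^2(\Om)}\|\n\eta_\ep\|_{L^2(\Om)}\le C'(1+J_\ep)^{1/2},
\]
with $C'$ independent of $\ep$. So $J_\ep$ is bounded, and $\dv F\in L^1(\Om)$ by Fatou's
lemma. Now \eqref{Fbound} shows that $F\in L^2(\Om)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{lipthm}.}
Repeat the proof of Theorem \ref{mainthm}, with Proposition \ref{L2} in place of its first
sentence.
\qed

\end{document}
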